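\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spa}{span}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Connectedness of Poisson cylinders\\ with arbitrary directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary Poisson cylinder processes in $\BR^d$, $d\ge3$. In the isotropic case,
Broman and Tykesson proved that any two cylinders are joined by at most $d-2$ others. We show
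that the same bound holds whenever the directions span $\BR^d$ and any four of them are linearly
independent, however singular their distribution is. If only any two or any three are assumed
independent, the optimal bound is $d-1$, and without any such assumption it is $d$. For $d\ge4$
the diameter equals $d-2$ under a moment condition, while absolute continuity alone is not
enough when $d\ge8$. For isotropic cylinders around $k$-dimensional flats, the diameter is
$\lceil d/k\rceil-2$.
\end{abstract}

\section{Introduction}\label{s.intro}

This paper concerns the number of cylinders needed to join two cylinders of a stationary Poisson
cylinder process. We begin with an informal description, leaving the details to
Section~\ref{s.notation}.

A translation invariant Poisson process $\omega$ of lines in $\BR^d$ is determined by an
intensity $u\in(0,\infty)$ and a \emph{directional distribution} $Q$, which is an even
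probability measure on the unit sphere. Each line is thickened to a closed cylinder of radius $1$,
and $\CC$ denotes the union of these cylinders. The model is \emph{isotropic} if $Q$ is uniform.
In that case, percolation of the complement of $\CC$ was studied in \cite{TW,HST}, the length of
paths inside $\CC$ in \cite{HLP}, and a hyperbolic version in \cite{BT2}. General directional
distributions are standard in stochastic geometry, see \cite{SW,SS,ST}.

Following \cite{BT}, the distance between two cylinders of the process is the least number of
\emph{other} cylinders that are needed to connect them, and $\diam(\CC)$ is the supremum of this
distance over all pairs. The main theorem of Broman and Tykesson \cite{BT} says that
$\diam(\CC)=d-2$ a.s.\ in the isotropic model. We are not aware of an earlier determination of
the diameter beyond that case.

We say that $Q$ \emph{spans} if it is not concentrated on a proper linear subspace. If $Q$ does
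not span, the cylinders lie in parallel slabs of width $2$, and $\diam(\CC)=\infty$. We call $Q$
\emph{$m$-independent} if $m$ i.i.d.\ samples from $Q$ are a.s.\ linearly independent, or
equivalently, if every linear subspace of dimension $m-1$ has measure $0$. Thus every $Q$ is
$1$-independent, and $2$-independence means that there are no atoms. Our main result identifies
the largest possible diameter in each of these classes.

\begin{thm}\label{t.main}
Let $d\ge3$, $1\le m\le d$ and $u>0$, and put
\[
D(d,m)=\begin{cases} d,& m=1,\\ d-1,& m\in\{2,3\},\\ d-2,& m\ge4.\end{cases}
\]
If $Q$ spans and is $m$-independent, then
\[
\BP[\diam(\CC)\le D(d,m)]=1.
\]
Moreover, there is such a $Q$ for which $\BP[\diam(\CC)=D(d,m)]=1$.
\end{thm}

\noindent
{\bf Remarks:} No regularity of $Q$ is assumed. It may live on a curve, or on a set of Hausdorff
dimension $0$. In particular, for $d\ge4$ no distribution of directions in general position gives
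a larger diameter than the uniform one. This is false for $d=3$, where directions on a quadratic
cone give diameter $2$, see Proposition~\ref{p.examples}.

The proof shows that any two cylinders are joined by infinitely many disjoint chains of at most
$D(d,m)$ cylinders.

\medskip

The next theorem addresses the question of when the diameter is exactly $d-2$.

\begin{thm}\label{t.equal}
{\rm (a)} Let $d\ge4$ and suppose that
\begin{equation}\label{e.moment}
\int |v_1\wedge\dots\wedge v_{d-1}|^{-1}\,Q(dv_1)\cdots Q(dv_{d-1})<\infty.
\end{equation}
Then $\BP[\diam(\CC)=d-2]=1$ for every $u>0$.

{\rm (b)} For every $d\ge3$ there is an absolutely continuous $Q$ such that
$\BP[\diam(\CC)\le5]=1$ for every $u>0$.
\end{thm}

By integrating one vector at a time, we see that \eqref{e.moment} holds if
$\int\dist(v,H)^{-1}Q(dv)$ is bounded over the subspaces $H$ of dimension $d-2$. This covers all
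densities in $L^p$ with $p>2$, and all $Q$ satisfying $Q(B(v,r))\le Cr^s$ for some $s>d-2$.

Finally, we may replace the lines by $k$-dimensional flats, so that $Q$ becomes a distribution on
the Grassmannian. We say that $Q$ is in \emph{general position} if, for every $j$, the sum of $j$
i.i.d.\ samples from $Q$ a.s.\ has dimension $\min(jk,d)$.

\begin{thm}\label{t.flats}
Let $1\le k<d$ and $u>0$.

{\rm (a)} If $Q$ is in general position, then $\BP[\diam(\CC)\le\lfloor d/k\rfloor-1]=1$.

{\rm (b)} If $Q$ has a density bounded away from $0$ and $\infty$, then
$\BP[\diam(\CC)=\lceil d/k\rceil-2]=1$.
\end{thm}

The two values agree unless $k$ divides $d$. When $k\ge2$ and $d/k$ is an integer that is at
least $4$, we do not know whether the bound in (a) can be lowered by one, as it can for lines.

\bigskip

The theorem of \cite{BT} was modelled on results for random interlacements \cite{PT,RS}. Its
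upper bound is proved by the second moment method, starting from the fact that the lines meeting
two unit balls at distance $r$ have measure of order $r^{-(d-1)}$. The value $d-2$ is critical, as
each scale contributes only a constant to the expected number of chains. For a general $Q$ there
is no such estimate, and most pairs of balls may not be joined by any admissible line.

We argue by contradiction instead. If two cylinders can fail to be joined, then all potential
chains between them are covered by a few sets of finite measure. This step is in the spirit of the
finiteness criteria for multiple Poisson integrals of Kallenberg and Szulga \cite{KS}, and of the
duality between covers and spread measures in Talagrand \cite{Ta}. After projecting along $d-4$
directions, the cover becomes a statement about quadrilaterals in $\BR^4$. The main work is to
show that this statement fails almost everywhere, for completely arbitrary measures
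(Proposition~\ref{p.thin}). Our general lower bound is a first moment estimate, as in \cite{BT}.

Section~\ref{s.notation} sets up the model, and Section~\ref{s.prelim} gives a criterion for two
cylinders to be joined. The lower and upper bounds of Theorem~\ref{t.main} are proved in
Sections~\ref{s.lower} and~\ref{s.upper}, except for the result on quadrilaterals, which occupies
Section~\ref{s.four}. Theorems~\ref{t.equal} and~\ref{t.flats} are proved in Section~\ref{s.rest}.

\section{Notation and definitions}\label{s.notation}

For $1\le k<d$, let $G(d,k)$ and $A(d,k)$ be the spaces of $k$-dimensional linear and affine
subspaces of $\BR^d$. Elements of $A(d,k)$ are called flats. When $k=1$ we represent a direction by
a spanning vector. We write $B(x,r)$ for a closed ball and $e_1,\dots,e_d$ for the standard basis.
For linear subspaces $V_0,\dots,V_j$, let $[V_0,\dots,V_j]\in[0,1]$ be the volume of the
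parallelepiped spanned by orthonormal bases of all the $V_i$. It is positive exactly when the
subspaces are linearly independent, and we call a varying family \emph{uniformly independent} if
it is bounded away from $0$. For $I\subset\{1,\dots,n\}$ we write $x_I=(x_i)_{i\in I}$. Such index
sets $I$ are always nonempty. The letter $C$ denotes finite constants that may change from line to
line.

\subsection{The Poisson cylinder model}

Given $u>0$ and a probability measure $Q$ on $G(d,k)$, let $\omega$ be a Poisson process on
$A(d,k)$ with intensity measure
\[
\mu(\cdot)=u\int_{G(d,k)}\int_{V^\perp}\one\{x+V\in\cdot\}\,dx\,Q(dV).
\]
Every nonzero, locally finite, translation invariant measure on $A(d,k)$ has this form
\cite[Section~4.4]{SW}. We put $\CC=\bigcup_{F\in\omega}(F+B(0,1))$.

For almost every unit vector $\theta$ we have $Q\{V:\theta\in V\}=0$. For such $\theta$ and any
ball $K$, the measure of the set of flats meeting both $K$ and $K+t\theta$ tends to $0$ as
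$t\to\infty$. Hence $\omega$ is mixing under these translations, and $\diam(\CC)$ is a.s.\ constant.

\subsection{Chains and polygons}

Fix flats $F=x+V_0$ and $F'=y+V_{n+1}$, and let $z=y-x$. A \emph{chain of length $n\ge0$} from
$F_0=F$ to $F_{n+1}=F'$ is a sequence of flats $F_1,\dots,F_n$ whose \emph{gaps}
$\dist(F_i,F_{i+1})$, $0\le i\le n$, are at most $2$. Since the diameter is a.s.\ constant, the
Slivnyak--Mecke formula \cite[Corollary~3.2.3]{SW} gives the following.

\begin{lem}\label{l.mecke}
If $\mu^2$-a.e.\ pair $(F,F')$ is a.s.\ joined by a chain in $\omega$ of length at most $n$, then
$\diam(\CC)\le n$ a.s. Otherwise $\diam(\CC)>n$ a.s.
\end{lem}

Given directions $V_1,\dots,V_n$, a \emph{polygon} is an element $(x_0,\dots,x_{n+1})$ of
$V_0\times\dots\times V_{n+1}$. Its vertices are
\[
p_i=x+x_0+\dots+x_{i-1},\qquad 1\le i\le n+1.
\]
Given a chain, we can walk from $x$ to $y$ along its flats, making a jump of size at most $2$ at
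each gap. The displacements inside the flats form a polygon with
\begin{equation}\label{e.polygon}
\dist(p_i,F_i)\le 2i\quad\text{for all }i,\qquad\text{and}\qquad
\Big|\sum_{i=0}^{n+1}x_i-z\Big|\le 2(n+1).
\end{equation}
Moreover $\dist(x,F_1)\le|x_0|+2$ and $\dist(y,F_n)\le|x_{n+1}|+2$.

For $n\ge1$, we say that $F$ and $F'$ are \emph{$n$-linked} if a.s., for every $R$, they are joined
by a chain of $n$ distinct flats of $\omega$ which all miss $B(0,R)$, with all gaps at most $1$.
This is a deterministic property of the pair $(F,F')$.

\section{Preliminary results}\label{s.prelim}

\subsection{A covering lemma}

The following lemma contains the only probabilistic second moment computation in the paper.

\begin{lem}\label{l.cover}
Let $\CH\subset A(d,k)^n$ be measurable. Suppose that with positive probability no $n$-tuple of
distinct flats of $\omega$ belongs to $\CH$. Then there are sets $G_I\subset A(d,k)^I$ with
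$\mu^I(G_I)<\infty$ such that $\mu^n$-a.e.\ $\xi\in\CH$ satisfies $\xi_I\in G_I$ for some $I$.
\end{lem}

\begin{proof}
For a measurable $\phi\ge0$ on $A(d,k)^n$, let $\phi_I(\xi_I)$ be its integral over the variables
outside $I$, so that $\phi_{\{1,\dots,n\}}=\phi$. Call $\phi$ admissible if it vanishes outside
$\CH$ and $\phi_I\le1$ for every $I$. Suppose that $\phi$ is admissible with mass
$M=\int\phi\,d\mu^n\in(0,\infty)$, and let $Z$ be the sum of $\phi$ over all $n$-tuples of distinct
flats of $\omega$. By the Slivnyak--Mecke formula, $\BE[Z]=M$. In $\BE[Z^2]$, pairs of disjoint
tuples contribute $M^2$. Any other pattern of coincidences identifies the coordinates $I$ of one
tuple with the coordinates $I'$ of the other, and contributes
$\int\phi_I\phi_{I'}\,d\mu^I\le M$. Chebyshev's inequality gives $\BP[Z=0]\le C/M$, where $C$
depends only on $n$. By our assumption and $\sigma$-finiteness, the masses of all admissible
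functions are therefore bounded.

Put $\phi^0=0$. For $j\ge1$, choose an admissible $\phi^{j}\ge\phi^{j-1}$ whose mass is within
$1/j$ of the supremum over all such choices. The increasing limit $\phi$ is admissible, and no
admissible function above $\phi$ has larger mass. The sets $G_I=\{\phi_I>1/2\}$ have finite
measure. Let $\CH'$ be the set of $\xi\in\CH$ such that $\xi_I\notin G_I$ for all $I$. If
$\mu^n(\CH')>0$, there is a set $K$ of finite measure with $\mu^n(\CH'\cap K^n)>0$. Then
$\phi+\varepsilon\one_{\CH'\cap K^n}$ is admissible for small $\varepsilon>0$, which is a
contradiction.
\end{proof}

\subsection{A criterion for two flats to be linked}

Call a polygon \emph{closing} if $|\sum_ix_i-z|\le1/2$. For fixed directions $V_1,\dots,V_n$ and a
random polygon with these directions, put
\[
q_I=\sup\,\BP[\dist(p_i,F_i)\le1/2\text{ for all }i\in I],
\]
where the supremum is over all translates $F_i$ of $V_i$, $i\in I$.

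\begin{prop}\label{p.criterion}
Suppose that $F$ and $F'$ are not $n$-linked. Then there are nonnegative functions
$\gamma_I\in L^1(Q^I)$ with the following property. For $Q^n$-a.e.\ $(V_1,\dots,V_n)$, every random
closing polygon with these directions satisfies
\begin{equation}\label{e.criterion}
q_I\,\gamma_I(V_I)\ge1\qquad\text{for some }I.
\end{equation}
\end{prop}

\begin{proof}
For some $R$, Lemma~\ref{l.cover} applies to the set of chains which have gaps at most $1$ and
miss $B(0,R)$. Add the flats meeting $B(0,R)$ to each $G_{\{i\}}$. Now almost every chain with gaps
at most $1$ is covered. Let $g_I(V_I)$ be the Lebesgue measure, in $\prod_{i\in I}V_i^\perp$, of the
section of $G_I$ at the directions $V_I$. Then $g_I\in L^1(Q^I)$. By Fubini's theorem, for
a.e.\ $(V_1,\dots,V_n)$ all the $g_I(V_I)$ are finite, and the covering property holds for
Lebesgue-a.e.\ choice of positions. Fix such directions.

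Given a random closing polygon, let $F_i=p_i+\zeta_i+V_i$ for $1\le i\le n$. Here the $\zeta_i$ are
uniform in $V_i^\perp\cap B(0,1/2)$, independent of each other and of the polygon. Each $p_{i+1}$,
$0\le i\le n$, is within distance $1/2$ of both $F_i$ and $F_{i+1}$, so all gaps are at most $1$.
The positions of $(F_i)_{i\in I}$ have a joint Lebesgue density bounded by $Cq_I$. In particular
this chain is a.s.\ covered, and so $1\le C\sum_Iq_Ig_I(V_I)$. We may take $\gamma_I=2^nCg_I$.
\end{proof}

The simplest application is to polygons that can slide without opening up.

\begin{cor}\label{c.slide}
The flats $F,F'$ are $n$-linked if one of the following conditions holds on a set of
$(V_1,\dots,V_n)$ of positive $Q^n$-measure.
\begin{enumerate}
\item[{\rm (i)}] We have $\dist(z,V_0+\dots+V_{n+1})\le1/2$, and there are $\kappa_i\in V_i$ with
$\kappa_0+\dots+\kappa_{n+1}=0$ and $\kappa_0+\dots+\kappa_{i-1}\notin V_i$ for $1\le i\le n$.
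\item[{\rm (ii)}] We have $V_0+\dots+V_{n+1}=\BR^d$, the subspaces $V_0,\dots,V_n$ are independent,
and there are $\kappa_i\in V_i$ with $\kappa_0+\dots+\kappa_{n+1}=0$ and $\kappa_0\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (ii) implies (i). Under (i) there is a closing polygon $(x_i)$. With $t$ uniform in
$[0,T]$, the random polygon $(x_i+t\kappa_i)$ is closing as well, and for $i\in I$ it has
$q_I\le(T\dist(\kappa_0+\dots+\kappa_{i-1},V_i))^{-1}$. For large $T$ this rules out
\eqref{e.criterion}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}, the lower bounds}\label{s.lower}

In this section we exhibit, for each $m$, a spanning $m$-independent $Q$ with
$\diam(\CC)\ge D(d,m)$. We start with an estimate that is valid for all $k$.

\begin{prop}\label{p.lower}
Let $n\ge0$ and $(n+2)k<d$. If $\int[V_0,\dots,V_{n+1}]^{-1}\,dQ^{n+2}<\infty$, then
$\diam(\CC)>n$ a.s.
\end{prop}

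\begin{proof}
Let $j\le n$, and fix $F$, $F'$ and $V_1,\dots,V_j$. Take a chain with these directions, and perturb
each side of its polygon by at most $1$. By \eqref{e.polygon}, the set of polygons satisfying
$\dist(p_i,F_i)\le C$ for all $i$ and $|\sum_ix_i-z|\le C$ has Lebesgue measure bounded away from
$0$. On the other hand, for a given polygon, the positions of $F_1,\dots,F_j$ satisfying these
inequalities have bounded measure. By Fubini's theorem, the positions that form a chain have
measure at most
\[
C\,{\rm Leb}\Big\{(x_i):\Big|\sum_ix_i-z\Big|\le C\Big\}
\le C\,\frac{\one\{\dist(z,V_0+\dots+V_{j+1})\le C\}}{[V_0,\dots,V_{j+1}]}.
\]
Now choose $x,y$ uniformly in $B(0,R)$ and the directions of $F,F'$ according to $Q$, all
independently. The subspace $V_0+\dots+V_{j+1}$ is proper, so given the directions the indicator has
mean at most $C/R$. The reciprocal of the denominator is integrable, since omitting subspaces can
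only increase the bracket. Hence the expected number of chains of at most $n$ distinct flats of
$\omega$ from $F$ to $F'$ is at most $C/R$, which is less than $1$ for large $R$. The law of
$(F,F')$ is absolutely continuous with respect to $\mu^2$, so Lemma~\ref{l.mecke} applies.
\end{proof}

The uniform distribution satisfies \eqref{e.moment}. Taking $k=1$ and $n=d-3$, we recover the lower
bound of \cite{BT}, which settles the case $m\ge4$. The other cases require examples.

\begin{prop}\label{p.examples}
Let $k=1$ and $d\ge3$. If $Q$ is uniform on the coordinate axes, then $\diam(\CC)\ge d$ a.s.
There is also a spanning, $3$-independent $Q$ for which $\diam(\CC)\ge d-1$ a.s.
\end{prop}

\begin{proof}
In both cases we find a set of pairs $(F,F')$ of positive measure such that $\dist(F,F')>2$, and such
that $\min(|x_0|,|x_{n+1}|)$ is bounded over the polygons of all chains shorter than the claimed
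bound. Every such chain then contains a line meeting a fixed ball. With positive probability
$\omega$ has no such line, so the claim follows from Lemma~\ref{l.mecke}. Below, $R$ is large and
constants may depend on it.

For the coordinate axes, let $F$ and $F'$ have directions $e_1$ and $e_2$, with $x\in B(0,1)$ and
$y\in B((R,\dots,R),1)$. By \eqref{e.polygon}, a chain of length at most $d-1$ uses each of the
directions $e_3,\dots,e_d$. It therefore omits $e_1$ or $e_2$. The first or the second coordinate of
\eqref{e.polygon} then bounds $|x_0|$ or $|x_{n+1}|$, respectively.

For the second example, let $(h_0,\dots,h_{d-1})=(e_4,\dots,e_d,e_3,e_2,e_1)$ and
\[
\chi(t)=e_1+te_2+t^2e_3,\qquad \psi(t)=\sum_{j=0}^{d-1}(\varepsilon t)^jh_j,\qquad 0\le t\le1,
\]
where $\varepsilon>0$ is small. With $t$ uniform, let $Q$ be the law of the direction of $\chi(t)$ if
$d=3$. If $d\ge4$, choose between $\chi(t)$ and $\psi(t)$ by a fair coin. Then $Q$ spans, and it is
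$3$-independent since a two-dimensional subspace contains at most two points of each curve. Put
$E_j=\spa(h_0,\dots,h_{j-1})$. Taking divided differences, we see that any $j$ or fewer points of
$\psi$ lie in a $j$-dimensional subspace which tends to $E_j$ as $\varepsilon\to0$, uniformly in the
points.

Let $F$ and $F'$ have directions $\chi(p)$ and $\chi(q)$, where $p\le1/4$ and $q\ge3/4$, and let
$x\in B(0,1)$ and $y\in B(Re_d,1)$. Then $\dist(F,F')>2$. Consider a chain of length $n\le d-2$ in
which exactly $i$ lines take their direction from $\chi$. Write $x_0=s\chi(p)$ and
$x_{n+1}=t\chi(q)$.

If $i\ge2$, at most $d-4$ directions come from $\psi$. All directions then lie in a hyperplane close
to $e_d^\perp$, which contradicts \eqref{e.polygon}. If $i=0$, we project \eqref{e.polygon} onto
$\spa(e_1,e_2)$ along a subspace close to $E_{d-2}$, and find that $s$ and $t$ are bounded. If $i=1$,
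let $\chi(r)$ be the direction in question. Projecting onto $\spa(e_1,e_2,e_3)$ along a subspace
close to $E_{d-3}$ gives
\[
|s\chi(p)+s'\chi(r)+t\chi(q)|\le C
\]
for some $s'$. The linear functional that maps $\chi(\tau)$ to $(\tau-r)(\tau-q)$ yields
$|s||p-r|\le C$. In the same way $|t||q-r|\le C$. Since $\max(|p-r|,|q-r|)\ge1/4$, one of $s$ and
$t$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{t.main}, the upper bounds}\label{s.upper}

In this section $k=1$ and $Q$ spans. We write $a=v_0$ and $b=v_{n+1}$ for the directions of $F$ and
$F'$, and $v_1,\dots,v_n$ for those of a chain.

Informally, a polygon with more than $d$ sides can slide, which leads to the bounds $d$ and $d-1$.
When $n=d-2$, the polygon has $d$ sides and is essentially determined by its directions. To escape
to infinity it needs directions that are nearly dependent. We look for these by giving the last two
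lines of the chain directions $b'$ and $a'$ close to $b$ and $a$. The next proposition says that
there are always enough such directions.

Let $d\ge4$, and let $\alpha,\beta$ be finite measures on the unit sphere. Consider a linearly
independent family of unit vectors $(a,b,c)$, where $c=(c_1,\dots,c_{d-4})$. We call it
\emph{exceptional} if there are $\delta>0$ and nonnegative $f\in L^1(\beta)$, $g\in L^1(\alpha)$ such
that
\begin{equation}\label{e.exceptional}
\int_{B(a,\delta)}\int_{B(b,\delta)}\int_{g(a')}^\infty\int_{f(b')}^\infty
\one\{\dist(sa+tb,\spa(a',b',c))\le1\}\,ds\,dt\,\beta(db')\,\alpha(da')<\infty .
\end{equation}

\begin{prop}\label{p.exceptional}
The set of exceptional families is universally measurable. For every $c$, the set of $(a,b)$ such
that $(a,b,c)$ is exceptional has $\alpha\otimes\beta$-measure $0$.
\end{prop}

We postpone the proof to Section~\ref{s.four}, and first deduce the upper bounds from it.

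\subsection{Decomposition of the directional distribution}

We can write $Q=\sum_WQ_W$, where $W$ runs over countably many linear subspaces, and $Q_W$ is a
nonzero measure carried by $W$ that gives no mass to proper subspaces of $W$. Indeed, remove first
all one-dimensional subspaces of positive mass, then all two-dimensional subspaces that have
positive mass in what remains, and so on. The subspaces removed at a given stage intersect in null
sets of the remaining measure, so there are countably many of them. If $Q$ is $m$-independent, then
$\dim W\ge m$ for all $W$. We shall use two facts, both proved by considering one vector at a time.

\begin{enumerate}
\item[(F1)] A multilinear map that does not vanish identically on $W_1\times\dots\times W_j$ is
nonzero $Q_{W_1}\otimes\dots\otimes Q_{W_j}$-a.e.
\item[(F2)] Any $j$ independent vectors are completed to a basis by $d-j$ i.i.d.\ samples from $Q$
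with positive probability.
\end{enumerate}

\subsection{Chains of length $d-2$}

\begin{lem}\label{l.critical}
Suppose that $\dim W\ge2$, $\dim W'\ge2$ and $\dim(W+W')\ge4$. Then for
$Q_W\otimes Q_{W'}$-a.e.\ $(a,b)$, any two lines with directions $a$ and $b$ are $(d-2)$-linked.
\end{lem}

\begin{proof}
Put $\alpha=Q_W$, $\beta=Q_{W'}$ and $n=d-2$. We use the directions
\[
(v_0,\dots,v_{n+1})=(a,c_1,\dots,c_{d-4},b',a',b),
\]
where $a'\in W$ and $b'\in W'$. Let $M$ be the matrix with these columns.

There is a two-dimensional $U\subset W$ with $\dim(U+W')\ge4$. So there exist $a,a'\in W$ and
$b,b'\in W'$ that are linearly independent. By (F2), for a set of $c$ of positive $Q^{d-4}$-measure,
$\det M$ does not vanish identically in $a,a'\in W$ and $b,b'\in W'$. Using (F1),
Proposition~\ref{p.exceptional} and Fubini's theorem, we find that $\alpha\otimes\beta$-a.e.\ $(a,b)$
has the following property: for a set of $c$ of positive measure, $\det M\ne0$ for
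$\alpha\otimes\beta$-a.e.\ $(a',b')$, and $(a,b,c)$ is not exceptional.

Fix such a pair $(a,b)$, and suppose that two lines $F,F'$ with these directions are not
$n$-linked. Let $\gamma_I$ be given by Proposition~\ref{p.criterion}. Since $\alpha,\beta\le Q$, we
can fix $c$ as above so that, in addition, the conclusion of that proposition holds for
a.e.\ $(a',b')$, and the functions
\[
f(b')=\sum_{I:\,n\notin I}\gamma_I,\qquad
g(a')=\sum_{I:\,n\in I,\ n-1\notin I}\gamma_I,\qquad
h(a',b')=\sum_{I:\,n-1,\,n\in I}\gamma_I
\]
are integrable with respect to $\beta$, $\alpha$ and $\alpha\otimes\beta$. Restrict to
$a'\in B(a,\delta)$ and $b'\in B(b,\delta)$, with $\delta$ so small that each of the families
$(a,c,b')$, $(a',b)$ and $(a',b')$ is uniformly independent. Constants may now depend on $a,b,c$, but
not on $a',b'$.

Let $\zeta$ be uniform in $B(z,1/2)$ and let $(s_0,\dots,s_{n+1})=M^{-1}\zeta$. Then $(s_iv_i)$ is a
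random closing polygon. Let $N_a$ and $N_b$ be the norms of the first and last rows of $M^{-1}$. The
densities of $s_0$, of $s_{n+1}$ and of the whole vector $(s_i)$ are at most $C/N_a$, $C/N_b$ and
$C|\det M|$, respectively.

For $i\le n-1$, the condition $\dist(p_i,F_i)\le1/2$ confines each of $s_0,\dots,s_{i-1}$ to an
interval of length $C$, because $v_0,\dots,v_i$ are uniformly independent. Since
$p_n=x+\zeta-s_na'-s_{n+1}b$, the condition for $i=n$ confines $s_{n+1}$ in the same way. The
conditions for $i=n-1$ and $i=n$ together also confine $s_{n-1}b'+s_na'$, and hence all the $s_i$.
Thus $q_I$ is at most $C/N_a$, $C/N_b$ or $C|\det M|$, according as $I$ occurs in $f$, $g$ or $h$. By
\eqref{e.criterion}, there is a constant $C_0$ such that a.e.\ $(a',b')$ satisfies
\begin{equation}\label{e.three}
N_a\le C_0f(b'),\qquad\text{or}\qquad N_b\le C_0g(a'),\qquad\text{or}\qquad
|\det M|^{-1}\le C_0h(a',b').
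\end{equation}

The set of $(s,t)$ with $\dist(sa+tb,\spa(a',b',c))\le1$ is an ellipse of area at most
$\pi/|\det M|$, on which $|s|\le N_a$ and $|t|\le N_b$. If it contains a point with $s>C_0f(b')$ and
$t>C_0g(a')$, then the third alternative in \eqref{e.three} must hold. The integral in
\eqref{e.exceptional}, formed with $C_0f$ and $C_0g$, is therefore at most
$\pi C_0\iint h\,d\alpha\,d\beta<\infty$. So $(a,b,c)$ is exceptional, which is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Section~\ref{s.lower} and Lemma~\ref{l.mecke}, it remains to show that $\mu^2$-a.e.\ pair of
lines is $n$-linked for some $n\le D(d,m)$.

{\bf Case $m\ge4$:} All the subspaces $W$ have dimension at least $4$, so Lemma~\ref{l.critical}
applies to every pair $W,W'$.

{\bf Case $m\in\{2,3\}$:} All the subspaces $W$ have dimension at least $2$. By
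Lemma~\ref{l.critical}, we need only treat pairs with $j=\dim(W+W')\in\{2,3\}$. Sample $a,a'$ from
$Q_W$ and $b,b'$ from $Q_{W'}$, and consider the family $(a,a',b)$ if $j=2$, and $(a,a',b',b)$ if
$j=3$. By (F1), any $j$ of these $j+1$ vectors are a.s.\ independent. They therefore satisfy a linear
relation in which all coefficients are nonzero. By (F2), we can insert $d-j$ further directions
before $b$ so that, with positive probability, the vectors other than $b$ form a basis.
Corollary~\ref{c.slide}(ii) applies with $n=d-1$.

{\bf Case $m=1$:} If $a$ and $b$ are parallel, complete $a$ to a basis by $v_1,\dots,v_{d-1}$, and use
Corollary~\ref{c.slide}(ii) with $(\kappa_i)=(a,0,\dots,0,-a)$. Suppose that they are not parallel.
With positive probability $v_1,\dots,v_d$ is a basis, and we write $a=\sum a_iv_i$ and
$b=\sum b_iv_i$. Then $a_ib_j\ne0$ for some $i\ne j$. By exchangeability, $a_db_1\ne0$ with positive
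probability. Put $\kappa_0=a$, $\kappa_{d+1}=b$ and $\kappa_i=-(a_i+b_i)v_i$ for $1\le i\le d$. The
vector
\[
\kappa_0+\dots+\kappa_{i-1}=\sum_{j\ge i}a_jv_j-\sum_{j<i}b_jv_j
\]
has a nonzero $v_d$-coordinate if $i<d$, and a nonzero $v_1$-coordinate if $i=d$. So
Corollary~\ref{c.slide}(i) applies with $n=d$.
\end{proof}

\section{Proof of Proposition~\ref{p.exceptional}}\label{s.four}

\subsection{Reduction to four dimensions}

Let
\[
\CA=\{a\in\BR^4:a_1=1,\ |a-e_1|\le10^{-3}\},\qquad
\CB=\{b\in\BR^4:b_2=1,\ |b-e_2|\le10^{-3}\}.
\]
Let $\alpha$ and $\beta$ be any probability measures on $\CA$ and $\CB$, and put
$\nu=\alpha\otimes\beta$. We denote elements of $\CA\times\CB$ by $\ell=(a,b)$ and $\ell'=(a',b')$,
and we write $P_\ell=\spa(a,b)$. For nonnegative $f\in L^1(\beta)$ and $g\in L^1(\alpha)$, let
\[
J(\ell;f,g)=\iiint\one\{s>f(b'),\ t>g(a'),\ \dist(sa+tb,P_{\ell'})\le600\}\,ds\,dt\,\nu(d\ell').
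\]
We say that $\ell$ is \emph{thin} if $J(\ell;f,g)<\infty$ for some such $f$ and $g$.

\begin{prop}\label{p.thin}
The set of thin pairs has $\nu$-measure $0$.
\end{prop}

For $T\ge1$ we also define
\[
R_T(\ell)=\inf_{f,g}\Big(\int f\,d\beta+\int g\,d\alpha+J(\ell;f\vee T,g\vee T)\Big).
\]
This is nonincreasing in $T$. Using $f\one\{f>T\}$ and $g\one\{g>T\}$, we see by dominated
convergence that
\begin{equation}\label{e.tail}
\lim_{T\to\infty}R_T(\ell)=0\qquad\text{for every thin }\ell.
\end{equation}

We record why these definitions cause no problems of measurability. If the integral $J$, or the one
in \eqref{e.exceptional}, is restricted to bounded $s$ and $t$, it is continuous in
$(f,g)\in L^1\times L^1$ and Borel in the other parameters. Hence both integrals are jointly Borel.
The set of exceptional families, the set of thin pairs and the sets $\{R_T<\varepsilon\}$ are thus
projections of Borel sets in Polish spaces. Such sets are universally measurable
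\cite[Theorem~21.10]{Ke}.

\begin{proof}[Proof of Proposition~\ref{p.exceptional}, given Proposition~\ref{p.thin}]
Here $\alpha,\beta$ are the measures on the sphere from Section~\ref{s.upper}. Fix $c$, and let
$(a^0,b^0,c)$ be independent. Choose a linear map $\Lambda:\BR^d\to\BR^4$ with kernel $\spa(c)$ such
that $\Lambda a^0=e_1$ and $\Lambda b^0=e_2$. On small open neighbourhoods $U_0$ of $a^0$ and $U_0'$ of
$b^0$, the maps
\[
\hat a=\Lambda a/(\Lambda a)_1,\qquad \hat b=\Lambda b/(\Lambda b)_2
\]
take values in $\CA$ and $\CB$, and their denominators lie in $[1/2,2]$. Countably many of the sets
$U_0\times U_0'$ cover all the relevant pairs, so it is enough to treat one of them.

Let $(a,b)\in U_0\times U_0'$ lie in the support of $\alpha\otimes\beta$ and satisfy
\eqref{e.exceptional}. From a countable base of open sets, choose $U$ and $U'$ with
$a\in U\subset U_0\cap B(a,\delta)$ and $b\in U'\subset U_0'\cap B(b,\delta)$. After rescaling $s$ and
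$t$, \eqref{e.exceptional} implies that for some $C$ the set of
$(s,t,a',b')\in\BR^2\times U\times U'$ with
\[
s>Cf(b'),\qquad t>Cg(a'),\qquad \dist(s\hat a+t\hat b,\spa(\hat a',\hat b'))\le600
\]
has finite measure. Normalize $\alpha|_U$ and $\beta|_{U'}$, and let $\hat\alpha$ and $\hat\beta$ be
their images on $\CA$ and $\CB$. Let $\hat f$ be the conditional expectation of $2Cf$ given $\hat b'$,
and define $\hat g$ in the same way. Given $(\hat a',\hat b')$, the inequalities $Cf\le\hat f$ and
$Cg\le\hat g$ hold together with probability at least $1/4$. Hence
$J((\hat a,\hat b);\hat f,\hat g)<\infty$, that is, $(\hat a,\hat b)$ is thin for $\hat\alpha$ and
$\hat\beta$. By Proposition~\ref{p.thin}, this places $(a,b)$ in a null set that depends only on
$(U,U')$. There are countably many such pairs of sets.
\end{proof}

\subsection{Proof of Proposition~\ref{p.thin}}

From now on, $\lambda$ and $r$ always belong to $\{1,2,4,\dots\}$. Define
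\begin{align*}
X_\ell(\lambda,r)&=r\,\alpha\{a':|a'-a|\le2/\lambda,\ \dist(a',P_\ell)\le24/(\lambda r)\},\\
Y_\ell(\lambda,r)&=\lambda r\,\beta\{b':\dist(b',P_\ell)\le24/r\}.
\end{align*}
Both at most double when $r$ is doubled. For $\lambda=1$ the restriction $|a'-a|\le2$ is void, so the
two definitions are then symmetric. We say that $\ell$ is \emph{light at $(\lambda,r)$} if
$X_\ell(\lambda,r)\le2$ and $Y_\ell(\lambda,r)\le2$.

The idea is as follows. Think of a thickened parallelogram with sides $\lambda ra$ and $rb$. Then $X$
and $Y$ are roughly the expected numbers of lines that run through it in each of the two directions.
If both are large, these lines form many quadrilaterals, and $\ell$ is not thin. If both are small,
the Cauchy--Schwarz inequality produces quadrilaterals, and lightness ensures that no line is used
by too many of them. If one is large and the other is small, we change the ratio $\lambda$ until the
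pair becomes light. This costs a factor $\lambda$, which we recover from a concentration property of
$\alpha$. The following three lemmas make this precise.

\begin{lem}\label{l.heavy}
Let $\ell$ be thin.
\begin{enumerate}
\item[{\rm (i)}] As $r\to\infty$, we have $\min(X_\ell(\lambda,r),Y_\ell(\lambda,r))\to0$ uniformly in
$\lambda$.
\item[{\rm (ii)}] If $X_\ell(1,r)>2$ for all large $r$, then $\sum_rY_\ell(1,r)<\infty$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l.light}
Fix $\lambda$, $a^*\in\CA$, $\varepsilon>0$ and $T\ge1$. Let
$S\subset(\CA\cap B(a^*,1/\lambda))\times\CB$ be measurable. Suppose that every $\ell\in S$ has
$R_T(\ell)<\varepsilon$ and is light at $(\lambda,r)$ for some $r\ge2T$. Then
$\nu(S)\le C\varepsilon/\lambda$, where $C$ is an absolute constant.
\end{lem}

\begin{lem}\label{l.density}
Let $a\in\CA$. Suppose that for a set of $b$ of positive $\beta$-measure, we have
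$X_{(a,b)}(1,r)>2$ for all large $r$, and $\sum_rY_{(a,b)}(1,r)<\infty$. Then
\[
\Theta(a):=\limsup_{\lambda\to\infty}\lambda\,\alpha(B(a,1/\lambda))>0.
\]
\end{lem}

We first derive the proposition from the lemmas.

\begin{proof}[Proof of Proposition~\ref{p.thin}]
Consider the thin pairs that are light at $(1,r)$ for infinitely many $r$. By Lemma~\ref{l.light}
with $\lambda=1$, those with $R_T<\varepsilon$ have measure at most $C\varepsilon$. Letting
$T\to\infty$ and then $\varepsilon\to0$, we see from \eqref{e.tail} that these pairs form a null set.

Let $\ell$ be any other thin pair. By Lemma~\ref{l.heavy}(i), for all large $r$ one of $X_\ell(1,r)$
and $Y_\ell(1,r)$ exceeds $2$, while the other is at most $1$. The smaller one is at most $2$ at
scale $2r$, so it remains the smaller one. By symmetry, it suffices to show that $\nu(S_0)=0$, where
\[
S_0=\{\ell\text{ thin}:\ b\in{\rm supp}\,\beta,\ X_\ell(1,r)>2\text{ for all large }r\}.
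\]

Let $\ell\in S_0$. Then $Y_\ell(\lambda,r)=\lambda Y_\ell(1,r)$ is positive and tends to $0$ as
$r\to\infty$. For large $\lambda$ there is thus a largest $r_\lambda$ with
$Y_\ell(\lambda,r_\lambda)>1$, and $r_\lambda\to\infty$ as $\lambda\to\infty$. By
Lemma~\ref{l.heavy}(i), we have $X_\ell(\lambda,r_\lambda)\le1$ for large $\lambda$, and then $\ell$ is
light at $(\lambda,2r_\lambda)$. Let $S_{T,L}$ be the set of $\ell\in S_0$ that have
$R_T(\ell)<\varepsilon$ and that, for every $\lambda\ge L$, are light at $(\lambda,r)$ for some
$r\ge2T$. We have shown that $S_{T,L}$ increases to $S_0\cap\{R_T<\varepsilon\}$ as $L\to\infty$. By
\eqref{e.tail}, the latter set increases to $S_0$ as $T\to\infty$.

Suppose that $\nu(S_0)>0$. By Lemmas~\ref{l.heavy}(ii) and~\ref{l.density}, there is $\eta>0$ such
that
\[
\alpha\big\{a:\Theta(a)>\eta,\ \beta\{b:(a,b)\in S_0\}>\eta\big\}>0 .
\]
Given any $\varepsilon>0$, we can therefore choose $T$ and $L$ so that
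\[
A_1=\big\{a:\Theta(a)>\eta,\ \beta\{b:(a,b)\in S_{T,L}\}>\eta\big\}
\]
has positive measure. The density theorem for Radon measures \cite[Corollary~2.14]{Ma} states that
$\alpha(A_1\cap B(a^*,\rho))/\alpha(B(a^*,\rho))\to1$ as $\rho\to0$, for $\alpha$-a.e.\ $a^*\in A_1$.
For such a point $a^*$, there is $\lambda\ge L$ with
$\alpha(A_1\cap B(a^*,1/\lambda))\ge\eta/(2\lambda)$. Lemma~\ref{l.light} now gives
\[
\frac{\eta^2}{2\lambda}\le\nu\big(S_{T,L}\cap(B(a^*,1/\lambda)\times\CB)\big)
\le\frac{C\varepsilon}{\lambda}.
\]
Since $\eta$ does not depend on $\varepsilon$, this is a contradiction.
\end{proof}

\subsection{Proofs of the lemmas}

For $w\in\BR^4$, let $\Pi_\ell w=\sigma_\ell(w)a+\tau_\ell(w)b$ be the point of $P_\ell$ whose first
two coordinates are those of $w$. Explicitly,
\[
\sigma_\ell(w)=\frac{w_1-b_1w_2}{1-a_2b_1},\qquad \tau_\ell(w)=\frac{w_2-a_2w_1}{1-a_2b_1}.
\]
The linear map $w\mapsto w-\Pi_\ell w$ vanishes on $P_\ell$ and has norm at most $2$, so
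\begin{equation}\label{e.proj}
|w-\Pi_\ell w|\le2\dist(w,P_\ell).
\end{equation}
If $w=sa+tb$ with $s,t>0$, and $|a-a'|\le2/\lambda$, then substitution in the formulas above gives
\begin{equation}\label{e.coord}
|\sigma_{\ell'}(w)-s|\le\frac{s+t}{100},\qquad |\tau_{\ell'}(w)-t|\le\frac{t}{100}+\frac{3s}{\lambda}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l.heavy}]
Let $a'$ and $b'$ belong to the sets in the definitions of $X_\ell(\lambda,r)$ and
$Y_\ell(\lambda,r)$. Let $w=sa+tb$, where $(s,t)\in(\lambda r,2\lambda r]\times(r,2r]$, and put
$w'=\Pi_{\ell'}w$. By \eqref{e.coord}, $|\sigma_{\ell'}(w)|\le3\lambda r$ and
$|\tau_{\ell'}(w)|\le9r$. Hence $\dist(w',P_\ell)\le3\cdot24+9\cdot24=288$. As $\Pi_\ell w'=w$, it
follows from \eqref{e.proj} that $\dist(w,P_{\ell'})\le|w-w'|\le600$.

Choose $f,g$ with $J(\ell;f,g)<\infty$, and let $J_{\lambda,r}$ be the contribution of the above
rectangle of $(s,t)$ to this integral. Put $f_r=r\beta\{f>r\}$ and $g_r=r\alpha\{g>r\}$. Discarding the
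$a'$ with $g(a')>r$ and the $b'$ with $f(b')>\lambda r$, we obtain
\[
(X_\ell(\lambda,r)-g_r)_+\,(Y_\ell(\lambda,r)-f_{\lambda r})_+\le J_{\lambda,r}.
\]
The sums $\sum_rf_r$, $\sum_rg_r$ and $\sum_{\lambda,r}J_{\lambda,r}$ are finite. The minimum in (i) is
at most $g_r+f_{\lambda r}+J_{\lambda,r}^{1/2}$, which proves (i). Under the assumption of (ii), we get
$Y_\ell(1,r)\le f_r+J_{1,r}$ for large $r$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.light}]
For $\ell\in S$, let $r(\ell)$ be the smallest $r\ge2T$ such that $\ell$ is light at $(\lambda,r)$.
Let $Z(\ell)$ be the set of $(s,t,\ell')\in\BR^2\times S$ such that
\[
0.9\lambda r(\ell')\le s\le2.2\lambda r(\ell'),\qquad 10r(\ell')\le t\le30r(\ell'),\qquad
\dist(sa+tb,P_{\ell'})\le4,
\]
and let $|Z(\ell)|$ be its measure under $ds\,dt\,\nu(d\ell')$. The lemma follows at once from the
two estimates
\begin{align}
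|Z(\ell)|&\le80\varepsilon\qquad\text{for all }\ell\in S,\label{e.Zupper}\\
\lambda\,\nu(S)^2&\le C\int_S|Z(\ell)|\,\nu(d\ell).\label{e.Zlower}
\end{align}

We start with \eqref{e.Zupper}. If $(s,t,\ell')\in Z(\ell)$ and $w=sa+tb$, then \eqref{e.coord} and
\eqref{e.proj} give
\begin{equation}\label{e.long}
\sigma_{\ell'}(w)\ge\lambda r(\ell')/2,\qquad \tau_{\ell'}(w)\ge r(\ell')/2,\qquad
|w-\Pi_{\ell'}w|\le8.
\end{equation}
Fix $s,t,b'$ and $r$, and consider the set of $a'$ for which $\ell'=(a',b')$ satisfies
$(s,t,\ell')\in Z(\ell)$ and $r(\ell')=r$. Suppose that it contains $a'$ and $a''$, and put
$\ell''=(a'',b')$. Then
\[
\sigma_{\ell''}(w)\dist(a'',P_{\ell'})=\dist(\Pi_{\ell''}w,P_{\ell'})\le8+4.
\]
By \eqref{e.long}, $\dist(a'',P_{\ell'})\le24/(\lambda r)$. Also $|a''-a'|\le2/\lambda$. So the set
has $\alpha$-measure at most $X_{\ell'}(\lambda,r)/r\le2/r$. Given $s$, there are at most two possible
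values of $r$, and for each of them $t$ ranges over an interval of length $20r$. Hence every section of
$Z(\ell)$ at fixed $(s,b')$ has measure at most $80$.

In the same way, using the bound on $\tau$ in \eqref{e.long}, the set of possible $b'$ for fixed
$s,t,a'$ and $r$ has $\beta$-measure at most $2/(\lambda r)$. Given $t$, there are at most two values
of $r$, and for each of them $s$ ranges over an interval of length $1.3\lambda r$. So the sections of
$Z(\ell)$ at fixed $(t,a')$ also have measure at most $80$. Finally, $s,t>T$ on $Z(\ell)$. Treating
the parts $\{s\le f(b')\}$ and $\{t\le g(a')\}$ separately, we get for all $f,g$ that
\[
|Z(\ell)|\le80\int f\,d\beta+80\int g\,d\alpha+J(\ell;f\vee T,g\vee T).
\]
Thus $|Z(\ell)|\le80R_T(\ell)$, which gives \eqref{e.Zupper}.

We turn to \eqref{e.Zlower}. For $\theta\in[12,13]$, consider the affine plane
\[
E_\theta=\{w\in\BR^4:w_1=\lambda,\ w_2=\lambda a^*_2+\theta\}.
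\]
For $\ell\in S$, it meets $P_\ell$ in a single point $w_\theta(\ell)=\sigma_\theta a+\tau_\theta b$.
Since $|a-a^*|\le1/\lambda$, we have $10\le\tau_\theta\le15$ and
$|\sigma_\theta-\lambda|=|\tau_\theta b_1|\le0.02$. It follows that
$|w_\theta(\ell)-\lambda a^*|\le17$. Therefore the function
\[
\Psi_\theta(w)=\int_Sr(\ell)^2\,\one\{|w-w_\theta(\ell)|\le1/r(\ell)\}\,\nu(d\ell),\qquad
w\in E_\theta,
\]
is supported in a disc of radius $18$, and it has integral $\pi\nu(S)$. We apply the Cauchy--Schwarz
inequality and expand $\Psi_\theta^2$ as an integral over pairs $\ell,\ell'$. By symmetry we may
assume that $r(\ell')\le r(\ell)$. The two discs then overlap in area at most $\pi r(\ell)^{-2}$, and
they are disjoint unless their centres are within distance $2/r(\ell')$. This gives
\begin{equation}\label{e.cs}
\nu(S)^2\le C\int_{E_\theta}\Psi_\theta^2
\le C\int_S\int_Sr(\ell')^2\,\one\{\dist(w_\theta(\ell),P_{\ell'})\le2/r(\ell')\}\,
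\nu(d\ell')\,\nu(d\ell).
\end{equation}
Fix $\ell,\ell'$. If the last indicator equals $1$ and $r(\ell')\le\rho\le2r(\ell')$, then
$(\rho\sigma_\theta,\rho\tau_\theta,\ell')\in Z(\ell)$. The map
$(\rho,\theta)\mapsto(\rho\sigma_\theta,\rho\tau_\theta)$ is injective, with Jacobian
$\lambda\rho/(1-a_2b_1)$. So the section of $Z(\ell)$ at $\ell'$ has area at least
\[
\frac{\lambda r(\ell')^2}{2}\int_{12}^{13}\one\{\dist(w_\theta(\ell),P_{\ell'})\le2/r(\ell')\}\,d\theta .
\]
Integrating \eqref{e.cs} over $\theta$ proves \eqref{e.Zlower}.
\end{proof}

The last proof is a count of tubes through a point, similar to the bush argument for Kakeya sets
\cite{Bo}. It also uses the classical nearest point proof of the maximum principle for potentials.

\begin{proof}[Proof of Lemma~\ref{l.density}]
For $v,v'\notin\BR a$, let $\Delta(v,v')$ be the sine of the angle between their orthogonal
projections onto $a^\perp$. This function satisfies the triangle inequality. For $b,b'\in\CB$ and
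$a'\in\CA\setminus\{a\}$ we have
\begin{equation}\label{e.angle}
\dist(b',P_{(a,b)})\le2\Delta(b,b'),\qquad \dist(a',P_{(a,b)})\ge\tfrac12|a-a'|\,\Delta(a',b).
\end{equation}
Indeed, the projection of $b'$ has length at most $2$, and that of $a'$ has length
$|a\wedge a'|/|a|\ge|a-a'|/2$.

By the first inequality, $\sum_rY_{(a,b)}(1,r)<\infty$ implies that
$\int\Delta(b,b')^{-1}\beta(db')<\infty$. Choose a compact set $B_0\subset\CB$ of positive measure
and finite constants $K,N_0$ such that, for all $b\in B_0$, this integral is at most $K$ and
$X_{(a,b)}(1,r)>2$ for $r\ge2^{N_0}$. Given $a'\ne a$, let $b_0\in B_0$ minimize $\Delta(a',\cdot)$.
Then $\Delta(b_0,b)\le2\Delta(a',b)$ for all $b\in B_0$, so that
\begin{equation}\label{e.max}
\int_{B_0}\Delta(a',b)^{-1}\,\beta(db)\le2K.
\end{equation}
Using the definition of $X$, and then \eqref{e.angle} and \eqref{e.max}, we get for $N>N_0$ that
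\begin{align*}
2(N-N_0)\beta(B_0)&\le\int_{B_0}\sum_{r\le2^N}X_{(a,b)}(1,r)\,\beta(db)\\
&\le\int\int_{B_0}\min\Big(2^{N+1},\frac{48}{\dist(a',P_{(a,b)})}\Big)\,\beta(db)\,\alpha(da')\\
&\le\int\min\Big(2^{N+1},\frac{192K}{|a-a'|}\Big)\,\alpha(da')
\le C(K)\sum_{\lambda\le2^N}\lambda\,\alpha(B(a,1/\lambda)).
\end{align*}
The last sum has $N+1$ terms. If $\Theta(a)=0$, it would be $o(N)$, which is impossible.
\end{proof}

\section{Proofs of Theorems~\ref{t.equal} and~\ref{t.flats}}\label{s.rest}

\begin{proof}[Proof of Theorem~\ref{t.equal}]
(a) The lower bound is Proposition~\ref{p.lower} with $n=d-3$. By Theorem~\ref{t.main}, the upper
bound follows if $Q(W)=0$ for every hyperplane $W$ through the origin. Suppose that $Q(W)>0$. Fix
$v_1,\dots,v_{d-3}\in W$ and a two-dimensional subspace of $W$ orthogonal to them, and divide the
latter into $j$ equal sectors. With probability at least $Q(W)^2/j$, the vectors $v_{d-2}$ and
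$v_{d-1}$ lie in $W$ and project into the same sector. In that case
$|v_1\wedge\dots\wedge v_{d-1}|\le2\pi/j$. As $\sum_j1/j=\infty$, this contradicts \eqref{e.moment}.

(b) First let the directional distribution have a dense set of atoms, and let the intensity be
arbitrary. Consider two lines whose directions $a,b$ are nonparallel atoms. There is an atom
$c\notin\spa(a,b)$ with $\dist(z,\BR c)\le1/2$. Corollary~\ref{c.slide}(i), with directions
$(a,b,c,a,b)$ and $(\kappa_i)=(a,b,0,-a,-b)$, shows that the two lines are $3$-linked. By the
Slivnyak--Mecke formula, a.s.\ all such pairs of lines in $\omega$ are joined by a chain of length $3$
with gaps at most $1$.

Now let $F,F'$ be any two lines. Choose nonparallel atoms $a,b$, neither of which is parallel to $F$
or $F'$. The lines of direction $a$ within distance $1$ of $F$ have infinite measure, and the same is
true for $b$ and $F'$. So $F$ and $F'$ are a.s.\ joined by a chain of length $5$ with gaps at most $1$.

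Rotate the lines of this process about the origin by i.i.d.\ rotations, uniform in the
$\delta$-neighbourhood of the identity. The result is a Poisson line process with the same intensity
and an absolutely continuous directional distribution. A chain with gaps at most $1$ remains a chain
once $\delta$ is small enough. Let $(F,F')$ be an independent random pair whose law is equivalent to
the square of the isotropic measure on lines. For each $j\ge1$ we can then find an absolutely
continuous $Q_j$ such that, at intensity $4^{-j}$, this pair is joined by a chain of length at most
$5$ with probability at least $1-1/j$. Put $Q=\sum_{j\ge1}2^{-j}Q_j$. For any $u>0$ we have
$uQ\ge4^{-j}Q_j$ when $j$ is large. So for the process with parameters $u$ and $Q$ this probability is
$1$, and Lemma~\ref{l.mecke} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.flats}]
In both parts $Q$ is in general position. If $2k\ge d$, any two flats of the process a.s.\ intersect,
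and both statements hold. So assume that $2k<d$.

(a) Let $n=\lfloor d/k\rfloor-1$, so that $(n+1)k\le d<(n+2)k$. Almost surely $V_0,\dots,V_{n+1}$ span
$\BR^d$ and are dependent, while any $n+1$ of them are independent. Corollary~\ref{c.slide}(ii) and
Lemma~\ref{l.mecke} give the bound.

(b) For the lower bound we use Proposition~\ref{p.lower} with $n=\lceil d/k\rceil-3$. It suffices to
check its hypothesis for the uniform distribution. Let each $V_i$ be spanned by $k$ i.i.d.\ uniform
unit vectors. Then $[V_0,\dots,V_{n+1}]$ is at least the volume spanned by all these
$(n+2)k\le d-1$ vectors. The reciprocal of that volume is integrable, since the uniform distribution
on the sphere satisfies \eqref{e.moment}.

The upper bound follows from (a) unless $d=(n+2)k$ for some $n\ge1$. In that case, suppose that
$V_0\cap V_{n+1}=\{0\}$ and that $F,F'$ are not $n$-linked. Let $\gamma_I$ be given by
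Proposition~\ref{p.criterion}. Fix $V_1,\dots,V_{n-1}$ such that the sum
\[
H=V_0+\dots+V_{n-1}+V_{n+1}
\]
is direct, all the $\gamma_I$ are integrable in $V_n$, and the conclusion of the proposition holds for
a.e.\ $V_n$. Choose a $k$-dimensional $V^*\subset H$ that projects isomorphically onto each summand.
For $V_n$ near $V^*$, any $n+1$ of the subspaces $V_0,\dots,V_{n+1}$ are uniformly independent.

For such $V_n$ with $[H,V_n]>0$, take the random polygon whose sum is uniform in $B(z,1/2)$. Its
density is at most $C[H,V_n]$. Any one of the conditions $\dist(p_i,F_i)\le1/2$, $1\le i\le n$,
confines $x_0$ to a ball of radius $C$. Since the polygon is closing, all the other sides are then
confined as well. Hence $q_I\le C[H,V_n]$ for every $I$, and \eqref{e.criterion} shows that
$[H,V_n]^{-1}$ is $Q$-integrable near $V^*$.

On the other hand, write $V_n$ as the graph of a linear map from $V^*$ to its orthogonal complement,
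and let $M$ be the $k\times k$ block of this map with values in $H^\perp$. Then
$[H,V_n]\le|\det M|$, and in these coordinates $Q$ has a density bounded below near $0$. As $\det M$ is
linear in the first column, $|\det M|^{-1}$ is not integrable near $0$. This contradiction shows that
$F$ and $F'$ are $n$-linked, and Lemma~\ref{l.mecke} completes the proof.
\end{proof}

\end{document}
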